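\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\def\eps{{\varepsilon}}
\def\proof{\noindent {\bf Proof }}
\def\qed{~~\vrule height8pt width4pt depth0pt\medskip}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\allowdisplaybreaks

\title{The asymptotic number of rooted cubic maps\\ with arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_{n,g}$ count the rooted cubic maps of genus $g$ with $2n$ vertices, and let $f=n+2-2g$ be their number of faces. We give an explicit asymptotic formula for $C_{n,g}$ which holds as $n\to\infty$, uniformly over the whole range $1\le g\le (n+1)/2$. Its main factor approximates $C_{n,g}$ with relative error $O(1/g+1/f)$, and this order is best possible. For $g$ proportional to $n$, the number $C_{n,g}$ was known up to a factor $e^{o(n)}$, and we determine it up to a factor $1+O(1/n)$. For $f<2\ln n$, a formula of Gao involves an undetermined function, which we show to be $\frac{3}{2\pi}6^y/\Gamma(y)$.
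\end{abstract}

\section{Introduction}

The number of cubic maps of given size and genus is of interest in two areas. In topological graph theory it gives the genus distribution of cubic graphs \cite{Gao24,GroFur87}. In the study of random surfaces it is a basic input for the geometry of triangulations of high genus \cite{BCL23,BudLou21,Lou25}. By a {\em map of genus $g$} we mean a cellular embedding of a connected graph, possibly with loops and multiple edges, in the closed oriented surface of genus $g$, taken up to orientation-preserving homeomorphism. It is {\em cubic} if every degree equals 3, and {\em rooted} if one end of one edge is marked.

We write $C_{n,g}$ for the number of rooted cubic maps of genus $g$ with $2n$ vertices. By duality it also counts rooted triangulations with $2n$ triangles. Such a cubic map has
\[
f=n+2-2g
\]
faces, so the possible genera are $0\le g\le (n+1)/2$.

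Earlier estimates concern three parts of this range. For fixed $g$, Gao \cite{Gao91} proved that $C_{n,g}$ is asymptotic to a constant times $n^{5(g-1)/2}(12\sqrt3)^n$. The constants satisfy a quadratic recursion \cite{BGR08}, which is that of the first Painlev\'e equation \cite{GLM08}. For $g$ proportional to $n$, Budzinski and Louf \cite{BudLou21} found $C_{n,g}$ up to a factor $e^{o(n)}$, together with the limit of $C_{n-1,g}/C_{n,g}$. Further ratio estimates appear in \cite{BCL23,Lou25}. Near the maximum genus, Chmutov and Pittel \cite{ChmPit16}, sharpening a result of Gamburd \cite{Gam06}, proved a local limit theorem for $f=\ln n+O(\sqrt{\ln n})$. Gao \cite{Gao24} then obtained an asymptotic formula when $f/\ln n$ stays in a closed subinterval of $(0,2)$ (the journal version has $(0,1)$). His formula contains an analytic function $K(y)$ which was evaluated only at $y=1$.

Formulas for all genera are known in some related problems. Elvey Price, Fang, Louf and Wallner \cite{EFLW25} treated unicellular maps by guessing an approximate solution of a linear recursion and checking it with a random walk. Barazer and Louf \cite{BarLou26} applied that method to one-part monotone Hurwitz numbers. Nonlinear recursions are left for future work in \cite{EFLW25}. Wang et al.\ \cite{WP26} recently gave uniform asymptotics for Weil--Petersson volumes, with a normalization that comes from the first Painlev\'e equation.

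In this paper we find the asymptotics of $C_{n,g}$ for all genera, with all constants explicit. Following \cite{Gao24}, we give each face a weight $y$ and study the resulting polynomials through the quadratic recursion of Goulden and Jackson \cite{GJ08}. The difficulty is that $y$ must be allowed to grow with $n$. From \cite{EFLW25} we take the idea of dividing by an approximate solution and reading the recursion as a random walk. We add an a priori bound for the quadratic terms, a renewal estimate which gives the error term, and a Gaussian bound for the polynomials on circles.

Section~2 states the results and the known facts that we use. Section~3 contains the proofs, first for bounded $y$ and then for large $y$. Section~4 gives some closing remarks.

\section{The results}

Besides the Goulden--Jackson recursion, we quote two results. Part~(a) of the first is \cite[Corollary~1]{Gao24}, and part~(b) is a special case of \cite[Theorems~2.2 and~4.1]{ChmPit16}.

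\begin{prop}\label{prop:perm}
\begin{itemize}
\item[(a)] $\sum_g C_{n,g}\sim \frac3\pi\, n!\,6^n$.
\item[(b)] Let $\phi$ and $\psi$ be independent uniformly random permutations of $6n$ points, with all cycles of length $3$ and $2$, respectively. They generate a transitive group with probability $1-O(1/n)$. The law of $\phi\psi$ is within total variation distance $O(1/n)$ of the uniform law on the permutations having the parity of $\psi$.
\end{itemize}
\end{prop}

The second describes the formal solution of the first Painlev\'e equation \cite{JosKit01,Kap04}. We use the normalization of \cite{GIKM12}.

\begin{prop}\label{prop:PI}
Let $u_0=1$ and
\begin{align}\label{eq:u}
u_g=\frac{(5g-4)(5g-6)}{48}\,u_{g-1}-\frac12\sum_{h=1}^{g-1}u_hu_{g-h}\qquad(g\ge1).
\end{align}
Then, as $g\to\infty$,
\[
u_g\sim-\frac{3^{1/4}}{2\pi^{3/2}}\left(\frac{8\sqrt3}{5}\right)^{-2g+1/2}\Gamma\left(2g-\frac12\right).
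\]
\end{prop}

Define
\[
\kappa_g=-\frac{(3/2)^{(g-1)/2}\,u_g}{\Gamma((5g-1)/2)},\qquad
\omega_g=\frac{2\pi^{3/2}}{\sqrt5}\left(\frac{240g}{e}\right)^{g/2}\kappa_g,\qquad
\Gamma^*(y)=\frac{\Gamma(y)}{\sqrt{2\pi}\,y^{y-1/2}e^{-y}}.
\]
By Proposition~\ref{prop:PI} and Stirling's formula,
\begin{align}\label{eq:kappa}
\kappa_g\sim\frac{1}{8\sqrt3\,\pi}\,\frac{480^{-(g-1)/2}}{\Gamma((g+1)/2)},\qquad \omega_g\to1\qquad(g\to\infty).
\end{align}
For $0<q<1$ let
\[
w(q)=(1-q)\sqrt{1+2q},\qquad \mu(q)=\frac{2\sqrt{3q}}{w(q)},\qquad
L(q)=\ln\frac{\left(\sqrt{1+2q}+\sqrt{3q}\right)^2}{1-q}.
\]
We shall see in Section~3 that $L/\mu$ decreases from 1 to 0. So, given $1\le g\le(n+1)/2$, we may define $q$, $w$ and $y$ by
\begin{align}\label{eq:saddle}
\frac{L(q)}{\mu(q)}=\frac{f}{n+2},\qquad w=w(q),\qquad y=\frac{n+2}{\mu(q)}.
\end{align}
Set
\[
\Omega_{n,g}=\frac{6\sqrt3\,q}{\pi^{3/2}\,n(n+2)\,\Gamma^*(y)}
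\sqrt{\frac{1-q}{3q^2(n+2)-(1+q+4q^2)g}}\;\frac{(12\sqrt3)^n}{w^{n+2}}\left(\frac ye\right)^{2g}.
\]
Our main result is the following.

\begin{thm}\label{thm:main}
\begin{itemize}
\item[(a)] As $n\to\infty$, uniformly for $1\le g\le (n+1)/2$,
\[
C_{n,g}\sim\frac{\omega_g}{\Gamma^*(f)}\,\Omega_{n,g}.
\]
\item[(b)] For all $n$ and all $1\le g\le(n+1)/2$, with an absolute implied constant,
\[
C_{n,g}=\Omega_{n,g}\left(1+O\left(\frac1g+\frac1f\right)\right).
\]
\end{itemize}
\end{thm}

The remaining case $g=0$ has a classical closed form, recalled in \eqref{eq:b}. Since $\Gamma^*(f)=1+\frac1{12f}+O(f^{-2})$, part~(a) shows that the error in part~(b) cannot be replaced by $o(1/g+1/f)$. As an illustration, $C_{6,2}=15663360$ and $\Omega_{6,2}\approx1.55\cdot10^7$. For genus proportional to the size, the formula takes the following form.

\begin{cor}\label{cor:linear}
Fix $\eps>0$ and suppose that $\sigma=g/n$ lies in $[\eps,\frac12-\eps]$. Let $q$ now be defined by $L(q)/\mu(q)=1-2\sigma$, and put $w=w(q)$, $\mu=\mu(q)$. Then
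\[
C_{n,g}=\frac{6\sqrt3\,q}{\pi^{3/2}w^2}\sqrt{\frac{1-q}{3q^2-(1+q+4q^2)\sigma}}\;
\frac{n^{2g-5/2}}{(e\mu)^{2g}}\left(\frac{12\sqrt3}{w}\right)^n\left(1+O_\eps\left(\frac1n\right)\right).
\]
\end{cor}

Our second theorem identifies Gao's function and removes the restriction on its argument. With the notation of \cite{Gao24}, let
\[
J_n(y)=\frac{3n+2}{n!\,6^n}\sum_{g\ge0}C_{n,g}\,y^{n+2-2g}.
\]

\begin{thm}\label{thm:log}
Let $K(y)=\dfrac{3}{2\pi}\dfrac{6^y}{\Gamma(y)}$, and fix any $R\ge1$.
\begin{itemize}
\item[(a)] Uniformly for complex $y$ with $|y|\le R$,
\[
J_n(y)=K(y)\,n^y+(-1)^nK(-y)\,n^{-y}+O\left(n^{|\Re y|-1/2}\right).
\]
\item[(b)] Uniformly for $1\le f\le R\ln n$,
\[
C_{n,g}=\frac23\,K\left(\frac f{\ln n}\right)6^n(n-1)!\,\frac{(\ln n)^f}{f!}\left(1+O\left(\frac1{\ln n}\right)\right).
\]
\end{itemize}
\end{thm}

\noindent{\bf Remark } Theorem~2 in the arXiv version of \cite{Gao24} has $\sqrt2/3$ in place of $2/3$. A factor $\sqrt2$ is lost there in the final use of Stirling's formula.

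\section{Proofs of Theorems~1 and 2}

We write $m=n+2$, so that $f=m-2g$. The letters $\gamma$ and $A$ denote small and large positive constants which may change from line to line. Constants are absolute unless we say otherwise, and $X\asymp X'$ means $\gamma X\le X'\le AX$. The symbol $\iv{P}$ is the indicator of the statement $P$.

Put $C_{0,0}=1$, and $C_{n,g}=0$ in all other cases with $n\le0$ or $g<0$. The recursion of Goulden and Jackson \cite{GJ08} states that, for $n\ge1$,
\begin{align}
(n+1)C_{n,g}&=4n(3n-2)(3n-4)C_{n-2,g-1}+4(3n-1)C_{n-1,g}\nonumber\\
&\quad+4\sum_{k+l=n-2}\ \sum_{h=0}^g(3k+2)(3l+2)C_{k,h}C_{l,g-h}+2\iv{n=g=1}.\label{eq:GJ}
\end{align}
Define $c_{0,g}=0$, $c_{1,g}=\iv{g=0}/\sqrt3$, and
\[
c_{m,g}=\frac{3n+2}{18\,(12\sqrt3)^n}\,C_{n,g}\quad(m\ge2),\qquad c_m(y)=\sum_{g\ge0}c_{m,g}\,y^{-2g}.
\]
Then, for $m\ge2$,
\begin{align}
y^mc_m(y)&=\frac{n!}{18\,(2\sqrt3)^n}\,J_n(y),\label{eq:cJ}\\
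\frac{3m-3}{3m-4}\,c_m(y)&=\frac{(m-2)(3m-8)}{36y^2}\,c_{m-2}(y)+\frac12\sum_{j=1}^{m-1}c_j(y)c_{m-j}(y).\label{eq:rec}
\end{align}

Let $b_m=c_{m,0}$ and $B(z)=\sum_m b_mz^m$. The genus zero part of \eqref{eq:rec} reads $3(1-B)zB'=B(3-2B)$. Together with $b_1=1/\sqrt3$, this gives $z=B\sqrt{3-2B}$. By Lagrange inversion,
\begin{align}\label{eq:b}
b_m=\frac{(2/3)^{m-1}\,\Gamma(3m/2-1)}{3^{m/2}\,m!\,\Gamma(m/2)}\sim\frac{m^{-3/2}}{\sqrt{6\pi}}.
\end{align}
The same two equations show that, for $w=w(q)$,
\begin{align}\label{eq:B}
B(w)=1-q,\qquad wB'(w)=\frac{(1-q)(1+2q)}{3q},\qquad \frac1{1-B(z)}=1+\sum_{m\ge1}(3m-2)b_mz^m.
\end{align}

We begin with bounded genus. Part~(a) below is known \cite{BGR08,Gao91}. We include its short proof to fix the normalization.

\begin{lemma}\label{lem:fixed}
\begin{itemize}
\item[(a)] For fixed $g\ge0$ we have $c_{m,g}\sim\kappa_g\,m^{(5g-3)/2}$.
\item[(b)] For all $m\ge1$ and $g\ge0$ we have $c_{m,g}\le A^{g+1}m^{(5g-3)/2}/\sqrt{g!}$.
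\end{itemize}
\end{lemma}

\proof The case $g=0$ is \eqref{eq:b}. For $g\ge1$ let $B_g(z)=\sum_mc_{m,g}z^m$. By \eqref{eq:rec},
\begin{align}\label{eq:Bg}
(1-B)B_g=\sum_{k\ge1}\frac{k(3k-2)}{36}\,c_{k,g-1}z^{k+2}+\frac12\sum_{h=1}^{g-1}B_hB_{g-h}-\sum_{m\ge3}\frac{c_{m,g}}{3m-4}\,z^m.
\end{align}
Write $\preceq$ for coefficientwise inequality. By \eqref{eq:b} and \eqref{eq:B}, we have $1/(1-B)\preceq A(1-z)^{-1/2}$. For $g=1$ the first sum in \eqref{eq:Bg} is $\preceq A(1-z)^{-3/2}$. For $s>0$ we have
\[
k^2[z^k](1-z)^{-s}\le s(s+1)\,[z^{k+2}](1-z)^{-s-2}.
\]
Dropping the last sum in \eqref{eq:Bg}, we obtain by induction that $B_g\preceq E_g(1-z)^{-(5g-1)/2}$ for $g\ge1$, where
\[
E_0=1,\qquad E_g=A\Big(g^2E_{g-1}+\sum_{h=1}^{g-1}E_hE_{g-h}\Big).
\]
The numbers $e_g=E_g/g!^2$ satisfy $e_g\le A(e_{g-1}+\sum_{h=1}^{g-1}e_he_{g-h})$, so they grow at most exponentially. Also $[z^m](1-z)^{-s}\le(m+s)^{s-1}/\Gamma(s)$ for $s\ge1$, and $c_{m,g}=0$ unless $2g<m$. Part~(b) follows by Stirling's formula.

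For part~(a), recall that if $s,s'>0$, then the convolution of sequences asymptotic to $m^{s-1}/\Gamma(s)$ and $m^{s'-1}/\Gamma(s')$ is asymptotic to $m^{s+s'-1}/\Gamma(s+s')$. By part~(b), the last sum in \eqref{eq:Bg} has coefficients $O(m^{(5g-5)/2})$, and it is negligible. Since $[z^m](1-B)^{-1}\sim\sqrt{3/2}\,m^{-1/2}/\Gamma(1/2)$, induction gives $c_{m,g}\sim d_g\,m^{(5g-3)/2}/\Gamma((5g-1)/2)$, where
\[
d_0=-\sqrt{\frac23},\qquad d_g=\sqrt{\frac32}\left(\frac{(5g-4)(5g-6)}{48}\,d_{g-1}+\frac12\sum_{h=1}^{g-1}d_hd_{g-h}\right).
\]
Comparison with \eqref{eq:u} shows that $d_g=-(3/2)^{(g-1)/2}u_g$. \qed

\noindent{\bf Proof of Theorem~2 } In this proof constants may depend on $R$. Since $m^g/g!\le e^m$, Lemma~\ref{lem:fixed}(b) gives $C_{n,g}\le A^nn^{2g}$, and hence $[y^f]J_n(y)\le A^nn^{-f}$. So the terms with $f\ge n/\sqrt{\ln n}$ contribute $o(1)$ to $J_n(R)$. The other terms contribute at most $R^{n/\sqrt{\ln n}}J_n(1)$, and $J_n(1)\sim9n/\pi$ by Proposition~\ref{prop:perm}(a). Therefore $J_k(y)=O((3/2)^k)$ for $|y|\le R$.

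As in \cite{Gao24}, recursion \eqref{eq:GJ} gives, for $n\ge2$,
\[
J_n=\frac{2(3n+2)y}{3n(n+1)}J_{n-1}+\frac{9n^2-4}{9(n^2-1)}J_{n-2}+\frac{3n+2}{9n(n^2-1)}\sum_{k=0}^{n-2}\binom{n-2}{k}^{-1}J_kJ_{n-2-k}.
\]
We have $\binom{n-2}k\ge2^k$ for $k\le(n-2)/2$. With $J^*_n=\max_{k<n}|J_k(y)|$, it follows that
\[
J_n=\frac{2y}nJ_{n-1}+J_{n-2}+O(n^{-2}J_n^*).
\]
Put $s_n(y)=J_n(y)+(1-y/n)J_{n-1}(y)$. The last estimate and the symmetry $J_n(-y)=(-1)^nJ_n(y)$ give
\begin{align}
s_n(y)&=(1+y/n)\,s_{n-1}(y)+O(n^{-2}J_n^*),\label{eq:s}\\
2J_n(y)&=(1+y/n)\,s_n(y)+(-1)^n(1-y/n)\,s_n(-y).\label{eq:Js}
\end{align}
Let $r=|\Re y|$, and let $S_n$ be the maximum of $1$ and the numbers $k^{-r}|s_k(\pm y)|$ with $1\le k\le n$. By \eqref{eq:Js} we have $J^*_n=O(n^rS_{n-1})$. Then \eqref{eq:s} gives $S_n\le(1+O(n^{-2}))S_{n-1}$, so $S_n=O(1)$. Using \eqref{eq:s} again,
\[
n^{-y}s_n(y)-(n-1)^{-y}s_{n-1}(y)=O\left(n^{r-\Re y-2}\right).
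\]
As $R$ is arbitrary, $n^{-y}s_n(y)$ converges to an analytic function $2K_0(y)$ in the half-plane $\Re y>-1/2$. Summing the last estimate, we get
\begin{align}\label{eq:sasy}
s_n(y)=2K_0(y)n^y+O(n^{r-1})\quad(\Re y\ge-\tfrac14),\qquad s_n(y)=O(n^{r-1/2})\quad(\Re y\le-\tfrac14).
\end{align}

To identify $K_0$, fix $0<y<1$. Then $n^{-y}J_n(y)\to K_0(y)$ by \eqref{eq:Js} and \eqref{eq:sasy}. Labeling the ends of the edges turns each rooted cubic map into $(6n-1)!$ transitive pairs $(\phi,\psi)$ as in Proposition~\ref{prop:perm}(b), and the faces become the cycles of $\phi\psi$. Since $0\le y^f\le1$, that proposition gives
\[
\frac{J_n(y)}{J_n(1)}=\binom{y+6n-1}{6n}\pm\binom{y}{6n}+O\left(\frac1n\right)\sim\frac{(6n)^{y-1}}{\Gamma(y)}.
\]
Here the two binomial coefficients form the probability generating function of the number of cycles in a random permutation of given parity. As $J_n(1)\sim9n/\pi$, we find that $K_0=K$ on $(0,1)$, and hence in the whole half-plane. Since $n^y=O(n^{r-1/2})$ when $\Re y\le-1/4$, part~(a) follows from \eqref{eq:Js} and \eqref{eq:sasy}.

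For part~(b) we use the method of Selberg \cite{Sel54}. Let $\ell=\ln n$ and $x=f/\ell$, and write $K(y)=\sum_{j\ge1}k_jy^j$. The difference $f^j-f(f-1)\cdots(f-j+1)$ lies in $[0,j^2f^{j-1}]$ and vanishes for $j=1$. Since $K$ is entire,
\[
[y^f]K(y)n^y=\frac{\ell^f}{f!}\sum_{j\ge1}k_j\frac{f(f-1)\cdots(f-j+1)}{\ell^j}=\frac{\ell^f}{f!}\left(K(x)+O\left(\frac x\ell\right)\right).
\]
The second term in part~(a) contributes the same amount, because $f\equiv n\pmod 2$. By Cauchy's estimate on $|y|=x$, the error term contributes $O(n^{-1/2}\sqrt f\,\ell^f/f!)$. Since $K(x)\asymp x\ge1/\ell$, part~(b) follows. \qed

We now construct an approximate solution of \eqref{eq:rec}. For real $m,y>0$, define $q=q_m(y)$ by $\mu(q)=m/y$. With $w=w(q)$, this says that
\begin{align}\label{eq:q}
q=\frac{m^2w^2}{12y^2}.
\end{align}
Put
\[
t=-\ln w,\qquad \tau=\frac{6q^2}{1+q+4q^2},\qquad a=\sqrt{\frac{q(1-q)^3(1+2q)}{1+q+4q^2}},\qquad G=mq^2,\qquad\Lambda=\frac1{q^2w}.
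\]
A subscript $k$ means that $m$ is replaced by $k$, and a prime on these quantities denotes $\partial/\partial m$. Differentiation gives
\begin{align}\label{eq:ode}
mq'=2q(1-\tau),\qquad mt'=\tau,\qquad \frac{dL}{d\mu}=1-\tau=\frac{(1-q)(1+2q)}{1+q+4q^2}.
\end{align}
Since $\tau$ increases from 0 to 1, the quotient $L/\mu$ decreases from 1 to 0, as claimed in Section~2. We have $q^2\le\tau\le6q^2$, $t\ge q^2$, and
\begin{align}\label{eq:orders}
q\asymp\min\left(1,\frac{m^2}{y^2}\right),\qquad w\asymp1-q\asymp\min\left(1,\frac ym\right),\qquad \frac m\Lambda=wG\asymp\min(G,y).
\end{align}
When $m$ is doubled, $q$ is multiplied by a factor in $[1,4]$, $w$ by a factor in $[\frac12,1]$, and $G$ by a factor in $[2,32]$.

The approximate solution is
\[
\Phi_m(y)=\frac{a}{2\pi y}\,e^{\varphi_m(y)},\qquad \varphi_m(y)=\int_0^mt_k\,dk=mt-m+yL(q).
\]
Define $\bar g=(m-yL(q))/2$ and $v=(m\tau-2\bar g)/4$. These play the roles of the mean and variance of the genus when faces have weight $y$. From \eqref{eq:ode} we obtain
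\begin{gather}
y\frac{\partial\varphi_m}{\partial y}=-2\bar g,\qquad \left(y\frac{\partial}{\partial y}\right)^2\varphi_m=4v,\label{eq:der}\\
2\bar g=\int_0^m\tau_k\,dk,\qquad v=\int_0^m\frac{3q_k^2(1-q_k)(2+q_k)(1+2q_k)}{(1+q_k+4q_k^2)^3}\,dk.\label{eq:v}
\end{gather}
Thus $\bar g$, $m-2\bar g$ and $v$ have the orders of the integrals of $q_k^2$, $w_k$ and $q_k^2w_k$ over $[0,m]$. Using \eqref{eq:orders} for $m\le y$ and for $m\ge y$, we get
\begin{align}\label{eq:vorder}
\bar g\asymp G,\qquad v\asymp\min(\bar g,\,m-2\bar g).
\end{align}

We record two limiting cases. First suppose that $y\to\infty$ and $G$ is bounded. Then $q\sim m^2/(12y^2)\to0$, $\tau\sim6q^2$ and $t\sim\frac32q^2$. With $x=m^{5/2}/y^2$, this gives
\begin{align}\label{eq:low}
G\sim\frac{x^2}{144},\qquad\bar g\sim\frac{x^2}{240},\qquad v\sim\frac{x^2}{120},\qquad m^{3/2}\Phi_m(y)\sim\frac{x}{4\sqrt3\,\pi}\,e^{x^2/480}.
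\end{align}
Next suppose that $y$ is bounded and $m=n+2\to\infty$. Then
\begin{align}\label{eq:highq}
1-q=\frac{2y}m\left(1+O\left(\frac ym\right)\right),\qquad L(q)=\ln\frac{6m}y+O\left(\frac ym\right).
\end{align}
Up to factors $1+O(1/n)$, we have $a=2(y/m)^{3/2}$ and $(y/w)^m=(m/(2\sqrt3))^me^y$. Hence
\begin{align}\label{eq:high}
\frac{y^m\Phi_m(y)}{\Gamma^*(y)}=\frac{n!}{18\,(2\sqrt3)^n}\,K(y)\,n^y\left(1+O\left(\frac1n\right)\right).
\end{align}

We also need complex weights $Y=ye^{i\theta}$. The first equation in \eqref{eq:ode} is an autonomous differential equation in the variable $\ln(m/y)$. Its right side is analytic near $[0,1]$ and vanishes at 0 and 1. Following its flow for a short imaginary time, we continue $q$ analytically to a sector $|\theta|\le\theta_0$, where $\theta_0>0$ is an absolute constant. We mark values at $(m,Y)$ with a tilde, while $q,w,t,G,\Lambda,v$ always refer to $(m,y)$. Then
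\begin{align}\label{eq:complex}
\tilde q=q+O(|\theta|\,qw),\qquad \tilde t=t+O(|\theta|\,q^2).
\end{align}
We shall decrease $\theta_0$ finitely many times. In particular we may assume that $\Re\tilde t\ge q^2/2$. Then $\Phi_m(Y)$ is analytic and nonzero in the sector, and the identities \eqref{eq:B}, \eqref{eq:q}, \eqref{eq:ode}, \eqref{eq:der} and \eqref{eq:v} remain valid there.

Let $\rho_m=c_m(Y)/\Phi_m(Y)$. For $m\ge5$, recursion \eqref{eq:rec} becomes
\begin{align}\label{eq:rho}
\frac{3m-3}{3m-4}\,\rho_m=\sum_{1\le j\le m/2}p_{m,j}\,\rho_{m-j},
\end{align}
where
\[
p_{m,j}=\left(\frac{c_j(Y)}{1+\iv{2j=m}}+\iv{j=2}\frac{(m-2)(3m-8)}{36Y^2}\right)\frac{\Phi_{m-j}(Y)}{\Phi_m(Y)}.
\]
Set $p_{m,j}=0$ for $j>m/2$. We compare these weights with
\[
p_j=b_jw^j+q\,\iv{j=2}\qquad(j\ge1).
\]
By \eqref{eq:B}, $(p_j)$ is a probability distribution with mean
\[
M=\frac{1+q+4q^2}{3q}.
\]
We shall often use the bound $\sum_{j\ge1}j^{s-1}e^{-\gamma q^2j}=O(q^{-2s})$ for fixed $s>0$. We also absorb powers of $q^2j$ into $e^{-\gamma q^2j}$ by decreasing $\gamma$.

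\begin{lemma}\label{lem:weights}
Let $y\ge1$, $G\ge5$ and $|\theta|\le\theta_0$. Suppose that
\begin{align}\label{eq:H}
c_j(y)-b_j\le A_0\,j\,y^{-2}e^{\varphi_j(y)}
\end{align}
for $1\le j\le m/2$. Then, with implied constants depending only on $A_0$,
\begin{align}
p_{m,j}&=\tilde p_j+O\left(m^{-1}j^{-1/2}e^{-\gamma q^2j}\right)\qquad(j\ge1),\label{eq:p1}\\
\sum_{j\ge1}p_{m,j}&=\frac{3m-3}{3m-4}+O\left(\frac q{G^2}\right).\label{eq:p2}
\end{align}
\end{lemma}

\proof Let $\alpha=a'/a$. By \eqref{eq:ode}, $m\alpha$ is a rational function of $q$ with no pole in $[0,1]$. Hence
\[
\tilde\alpha=O(1/m),\qquad\tilde\alpha'=O(1/m^2),\qquad\tilde t'=O(q^2/m),\qquad\tilde t''=O(q^2/m^2).
\]
Let $1\le j\le m/2$. For $m/2\le k\le m$ we have $\Re\tilde t_k\ge\max(\gamma q^2,\,t-A)$. It follows that
\begin{align}\label{eq:ratio}
|\tilde w|^j+\left|\frac{\Phi_{m-j}(Y)}{\Phi_m(Y)}\right|=O\left(w\,e^{-\gamma q^2j}\right).
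\end{align}
By Taylor's formula, $\Phi_{m-j}(Y)/\Phi_m(Y)=\tilde w^je^E$, where
\[
E=\tfrac12\tilde t'j^2-\tilde\alpha j+O\left(j^2(1+q^2j)/m^2\right)=O\left(j(1+q^2j)/m\right).
\]
Using $|e^E-1-E|\le|E|^2\max(1,|e^E|)$ and \eqref{eq:ratio}, we obtain
\begin{align}\label{eq:taylor}
\frac{\Phi_{m-j}(Y)}{\Phi_m(Y)}=\tilde w^j\left(1+\tfrac12\tilde t'j^2-\tilde\alpha j\right)+O\left(j^2m^{-2}e^{-\gamma q^2j}\right).
\end{align}

We next bound the contribution of $c_j(Y)-b_j$, which vanishes for $j\le2$. For $j\ge3$, write
\[
\varphi_m(y)-\varphi_{m-j}(y)-\varphi_j(y)=\int_0^j(t_{m-j+s}-t_s)\,ds.
\]
The interval $[s,m-j+s]$ contains a subinterval of $[m/4,m]$ of length $m/4$, so the integrand is at least $\gamma q^2$ by \eqref{eq:ode}. For $s\le2$ it is also at least $t-A$, because $y\ge1$. Thus the integral is at least $2t+\gamma q^2j-A$. By \eqref{eq:complex}, replacing $y$ by $Y$ changes $\varphi_m-\varphi_{m-j}$ by $O(|\theta|q^2j)$, which can be absorbed when $\theta_0$ is small. Finally, $|c_j(Y)-b_j|\le c_j(y)-b_j$ and $w^2/y^2=12q/m^2$. So \eqref{eq:H} gives
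\begin{align}\label{eq:nonlin}
(c_j(Y)-b_j)\frac{\Phi_{m-j}(Y)}{\Phi_m(Y)}=O\left(q\,j\,m^{-2}e^{-\gamma q^2j}\right)=O\left(j^{1/2}m^{-2}e^{-\gamma q^2j}\right).
\end{align}

Combining \eqref{eq:b}, \eqref{eq:q}, \eqref{eq:taylor} and \eqref{eq:nonlin}, we find for $j<m/2$ that
\begin{align}\label{eq:pfull}
p_{m,j}=\tilde p_j\left(1+\tfrac12\tilde t'j^2-\tilde\alpha j\right)-\frac{14\tilde q}{3m}\iv{j=2}+O\left(j^{1/2}m^{-2}e^{-\gamma q^2j}\right).
\end{align}
This also holds for $j\ge m/2$, where every term is within the stated error. Estimate \eqref{eq:p1} follows.

The errors in \eqref{eq:pfull} sum to $O(m^{-2}q^{-3})=O(q/G^2)$. Since $\frac{3m-3}{3m-4}=1+\frac1{3m}+O(m^{-2})$, estimate \eqref{eq:p2} reduces to the identity
\begin{align}\label{eq:transport}
\frac{t'}2\sum_jj^2p_j-\alpha M=\frac{1+14q}{3m},
\end{align}
which we need only check for real $y$. By \eqref{eq:ode} we have $p_j'=-jt'p_j+\frac{2q}m\iv{j=2}$, so $M'=-t'\sum_jj^2p_j+4q/m$. Since $3a^2M=(1-q)^3(1+2q)$, we also have
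\[
\alpha M+\frac{M'}2=-\frac{(1+8q)\,Mq'}{2(1-q)(1+2q)}=-\frac{1+8q}{3m}.
\]
These two relations give \eqref{eq:transport}. \qed

The next lemma shows that hypothesis \eqref{eq:H} always holds for large $y$.

\begin{lemma}\label{lem:apriori}
There are constants $A_0$, $y_0$ and $G_0\ge5$ with the following property. If $y\ge y_0$, then \eqref{eq:H} holds for all $j\ge1$, and $c_m(y)\le3\Phi_m(y)$ whenever $G\ge G_0$.
\end{lemma}

\proof Take $\theta=0$, and put $x=m^{5/2}/y^2$ and $F(x)=\sum_{g\ge0}\kappa_gx^g$. Fix $T>1$ and let $y\to\infty$. By Lemma~\ref{lem:fixed} and dominated convergence, $m^{3/2}c_m(y)=F(x)+o(1)$ uniformly for $1\le G\le T$. From \eqref{eq:kappa} and the identity $\sum_{k\ge0}s^k/\Gamma(1+k/2)=e^{s^2}(1+\operatorname{erf}s)$, we get
\[
F(x)\sim\frac{x}{4\sqrt3\,\pi}\,e^{x^2/480}\qquad(x\to\infty).
\]
Comparing with \eqref{eq:low}, we find an absolute constant $G_0\ge5$ such that, for each $T$ and all sufficiently large $y$,
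\begin{align}\label{eq:start}
\rho_m\le2\qquad(G_0\le G\le T).
\end{align}

If $G_j\le G_0$ and $y\ge1$, then $j^{5/2}/y^2$ is bounded by \eqref{eq:orders}, and Lemma~\ref{lem:fixed}(b) gives $c_j(y)-b_j=O(j/y^2)$. If $\rho_j\le3$, then $c_j(y)=O(jy^{-2}e^{\varphi_j(y)})$, because $a_j=O(\sqrt{q_j})=O(j/y)$. So there is an absolute constant $A_0$, independent of $T$, for which \eqref{eq:H} holds in both cases.

It now suffices to prove, for a large constant $T\ge32G_0$, that
\begin{align}\label{eq:barrier}
\rho_m\le3-\frac{T}{32G}\qquad(G\ge T/32).
\end{align}
For $G\le T$ this follows from \eqref{eq:start}. Let $G>T$ and use induction on $m$. Then Lemma~\ref{lem:weights} applies. For large $T$, estimate \eqref{eq:p1} gives
\[
\sum_jj\,p_{m,j}=M+O\left(\frac1{qG}\right)\ge\frac1{4q}.
\]
For $j\le m/2$ we have $G_{m-j}\ge T/32$ and $1/G_{m-j}\ge(1+j/m)/G$. The weights are nonnegative, so \eqref{eq:rho} and \eqref{eq:p2} yield
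\begin{align*}
\frac{3m-3}{3m-4}\,\rho_m&\le\sum_jp_{m,j}\left(3-\frac T{32G}-\frac{Tj}{32Gm}\right)\\
&\le\frac{3m-3}{3m-4}\left(3-\frac T{32G}\right)+\frac{Aq}{G^2}-\frac{Tq}{128G^2}.
\end{align*}
Here $A$ does not depend on $T$. Taking $T\ge128A$ proves \eqref{eq:barrier}. \qed

From now on $y\ge y_0$, and we shall increase $y_0$ finitely many times. To show that $\rho_m$ is nearly constant, we need a renewal estimate which is uniform in $q$.

\begin{lemma}\label{lem:renewal}
Let $p(z)=\sum_jp_jz^j$ and $1/(1-p(z))=\sum_{j\ge0}U_jz^j$. Uniformly for $0<q<1$,
\[
\sum_{j\ge0}\left|U_j-\frac1M\right|\left(1+\frac j\Lambda\right)=O\left(\frac1{qw}\right).
\]
\end{lemma}

\proof Let $\beta=\beta(z)=B(wz)/(1-q)$ and $\lambda=2(1-q)/(1+2q)$. The equation for $B$ gives $z^2=\beta^2(1+\lambda-\lambda\beta)$. Hence
\[
1-z^2=(1-\beta)(1+\beta-\lambda\beta^2),\qquad 1-p(z)=(1-\beta)(1+q\beta-q\lambda\beta^2).
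\]
Let $\nu>0$ solve $\nu(q+\nu)=q\lambda$. Since $(2+q)(1+2q)\ge9q$, we have $\nu\le\frac23(1-q)$. Now
\[
\Theta(z):=\frac{1-z^2}{1-p(z)}=1+\frac{(1-q)\beta(1-\lambda\beta)}{(1+(q+\nu)\beta)(1-\nu\beta)}.
\]
So the coefficients $\Theta_j$ are bounded in absolute value by those of $H(\beta(z))$, where
\[
H(x)=1+\frac{(1-q)x(1+2x)}{(1-(q+\nu)x)(1-\nu x)}.
\]
For $0\le x\le1+(1-q)/6$, the two factors in the denominator are at least $(1-q)/6$ and $2/9$, and therefore $dH/dx=O(1/w)$.

The series $\beta$ has coefficients $O(j^{-3/2}e^{-q^2j})$, and $\beta(1)=1$. For a small constant $\gamma$ and $1\le z\le e^{\gamma/\Lambda}$, it follows that $d\beta/dz=O(1/q)$ and $\beta(z)\le1+(1-q)/6$. By the chain rule,
\begin{align}\label{eq:Theta}
\sum_jj\,|\Theta_j|\,e^{\gamma j/\Lambda}=O\left(\frac1{qw}\right).
\end{align}
We have $\Theta(1)=2/M$, and $\Theta(-1)=0$ because $p(-1)\ne1$. So the coefficients of $\Theta$ with indices of either parity sum to $1/M$. Thus $U_j-1/M=-(\Theta_{j+2}+\Theta_{j+4}+\cdots)$, and the lemma follows from \eqref{eq:Theta}. \qed

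We can now prove the counterpart of Theorem~\ref{thm:log}(a) for large weights.

\begin{thm}\label{thm:poly}
Uniformly for $Y=ye^{i\theta}$ with $y\ge y_0$ and $|\theta|\le\theta_0$, and for $G\ge G_0$,
\[
c_m(Y)=\Phi_m(Y)\left(\frac1{\Gamma^*(Y)}+O\left(\frac1G\right)\right).
\]
\end{thm}

\proof Let $R_m$ be the maximum of 1 and the numbers $|\rho_k|$ with $k\le m$ and $G_k\ge G_0$. Since $|c_k(Y)|\le c_k(y)$, Lemma~\ref{lem:apriori} and \eqref{eq:complex} give
\begin{align}\label{eq:crude}
R_m\le Ae^{AG}.
\end{align}
So we may assume that $G>T$, where $T$ is a large constant, and that $y_0\ge T$. By \eqref{eq:orders}, $\Lambda/m=O(1/T)$. Define
\[
D_k=\max_{0\le r\le\Lambda_k}|\rho_k-\rho_{k-r}|,\qquad D=\max_{m/4\le k\le m}D_k.
\]
The main step is to prove, with a constant $A$ independent of $T$, that
\begin{align}\label{eq:contract}
D_m\le A\left(|\theta|+\frac\Lambda m\right)D+\frac{AR_m}{wG^2}.
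\end{align}

For this step only, redefine $\rho_l$ to be $\rho_m$ for all integers $l<m/4$. This does not affect \eqref{eq:rho} at indices greater than $m/2$. Since $\Lambda_k\asymp\Lambda$ and $\Lambda_k\ge1$ on $[m/4,m]$, we have
\begin{align}\label{eq:lip}
|\rho_k-\rho_{k-j}|\le AD\,(1+j/\Lambda)\qquad(m/2<k\le m,\ j\ge0).
\end{align}
Let $m/2<k\le m$. By \eqref{eq:rho} and \eqref{eq:p2},
\begin{align}\label{eq:harm}
\sum_jp_{k,j}(\rho_k-\rho_{k-j})=O(qR_m/G^2).
\end{align}
We compare $p_{k,j}$ with the real distribution $p_j$ belonging to $(m,y)$. The derivative of $p_j$ with respect to $\ln(m/y)$ is
\[
-j\tau b_jw^j+2q(1-\tau)\iv{j=2}=O\left(q^2w\,j^{-1/2}e^{-\gamma q^2j}+qw\,\iv{j=2}\right),
\]
and the same bound holds on the segment from $\ln(m/y)$ to $\ln(k/Y)$. Together with \eqref{eq:p1} and the relations $1/\Lambda\le q^2$ and $1/(qm)=qw\Lambda/m$, this gives
\begin{align}\label{eq:freeze}
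\sum_j|p_{k,j}-p_j|\left(1+\frac j\Lambda\right)\le Aqw\left(|\theta|+\frac{\Lambda+m-k}m\right).
\end{align}

For all integers $k\le m$, put
\[
\zeta_k=\max(0,\,2k/m-1),\qquad\eta_k=\zeta_k(\rho_k-\rho_m),\qquad\xi_k=\eta_k-\sum_jp_j\eta_{k-j}.
\]
These sequences vanish for $k\le m/2$. For $k>m/2$ we have
\[
\xi_k=\zeta_k\sum_jp_j(\rho_k-\rho_{k-j})+\sum_jp_j(\zeta_k-\zeta_{k-j})(\rho_{k-j}-\rho_m).
\]
The first sum is bounded by \eqref{eq:lip}, \eqref{eq:harm} and \eqref{eq:freeze}. For the second, use \eqref{eq:lip}, $|\zeta_k-\zeta_{k-j}|\le2j/m$ and $\sum_jjp_j(1+j/\Lambda)=O(1/q)$. We obtain
\[
|\xi_k|\le Aqw\left(\left(|\theta|+\frac\Lambda m\right)D+\frac{R_m}{wG^2}\right)\left(1+\frac{m-k}\Lambda\right).
\]
Inverting the definition of $\xi$ gives $\eta_k=\sum_{j\ge0}U_j\xi_{k-j}$. Hence, for $0\le r\le\Lambda$,
\[
\eta_m-\eta_{m-r}=\frac1M\sum_{0\le j<r}\xi_{m-j}+\sum_{j\ge0}\left(U_j-\frac1M\right)(\xi_{m-j}-\xi_{m-r-j}).
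\]
The left side has modulus $\zeta_{m-r}|\rho_m-\rho_{m-r}|$, and $\zeta_{m-r}\ge1/2$. Since $\Lambda/M=O(1/(qw))$, Lemma~\ref{lem:renewal} proves \eqref{eq:contract}.

Let $W_k=w_kG_k^2$. Then $W_k\asymp W_m$ on $[m/4,m]$. Fix $T$ so large and $\theta_0$ so small that \eqref{eq:contract} implies
\[
W_mD_m\le\frac12\max_{m/4\le k\le m}W_kD_k+AR_m\qquad(G>T).
\]
For $T/32^2\le G_k\le T$ we have $W_kD_k=O(1)$ by \eqref{eq:crude}. Taking the maximum over all $k\le m$ with $G_k\ge T/32^2$, we conclude that $W_kD_k=O(R_m)$ for these $k$. Since $m/\Lambda=wG$, estimate \eqref{eq:lip} now gives
\begin{align}\label{eq:dyadic}
|\rho_m-\rho_k|\le AR_m/G\qquad(m/2\le k\le m).
\end{align}
In particular, $R_{2m}\le R_m+AR_{2m}/G_m$. Start from an index at which $G$ is a large constant, apply \eqref{eq:crude} there, and iterate. Since $G_{2m}\ge2G_m$, we find that $R_m$ is bounded by an absolute constant. Summing \eqref{eq:dyadic} over the indices $2m,4m,\dots$ then shows that the sequence has a limit $\rho_\infty(Y)$, and that $\rho_m=\rho_\infty(Y)+O(1/G)$.

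The convergence is locally uniform in $Y$, so $\rho_\infty$ is analytic. For fixed real $y$, Theorem~\ref{thm:log}(a), \eqref{eq:cJ} and \eqref{eq:high} give $\rho_\infty(y)=1/\Gamma^*(y)$. This identity extends to complex $Y$. \qed

To extract coefficients we also need a bound outside the sector.

\begin{lemma}\label{lem:circle}
For $y\ge y_0$, $m\ge1$ and $|\theta|\le\pi/2$, we have $|c_m(ye^{i\theta})|\le Ae^{-\gamma v\theta^2}c_m(y)$.
\end{lemma}

\proof Let $\chi_k=c_k(ye^{i\theta})/c_k(y)$. Then $|\chi_k|\le1$ and $\chi_1=1$. Let $T$ be a large constant, and assume $y_0\ge T$. We prove by induction that
\[
|\chi_m|\le\Psi_m:=A_1e^{-\delta\theta^2v_m},
\]
where $\delta\le1$ is a small constant. Since $v=O(G)$, we can choose $A_1$, independently of $\delta$, so that this holds when $G\le T$.

Let $G>T$ and $m/2\le k\le m$. Dividing \eqref{eq:rec} by its value at $\theta=0$ gives
\[
\chi_k=P_{k,*}\,e^{-2i\theta}\chi_{k-2}+\sum_{1\le j\le k/2}P_{k,j}\,\chi_j\chi_{k-j},
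\]
where the coefficients are nonnegative and sum to 1, and
\[
P_{k,*}\asymp\frac{k^2c_{k-2}(y)}{y^2c_k(y)},\qquad P_{k,j}\asymp\frac{c_j(y)c_{k-j}(y)}{c_k(y)}.
\]
By Theorem~\ref{thm:poly}, $c_l(y)\asymp\Phi_l(y)$ for $l\ge m/4$. Since $t$ is increasing, $\Phi_{k-j}(y)/\Phi_k(y)\ge\gamma w_k^j$. For upper bounds we use \eqref{eq:ratio} and \eqref{eq:nonlin}, noting that $j^2/m^2=(q^2j)^2/G^2$ and $G^{-2}\le w$. This gives
\begin{align}\label{eq:P}
P_{k,j}\le Aw\,j^{-3/2}e^{-\gamma q^2j},\qquad P_{k,1}\ge\gamma w,\qquad P_{k,*}\ge\max(\gamma q,\,1-Aw).
\end{align}

Consider a random walk started at $m$. From $k$ it makes a {\em handle step} to $k-2$ with probability $P_{k,*}$, and an ordinary step to $k-j$ with probability $P_{k,j}$. Give these steps the multipliers $e^{-2i\theta}$ and $\chi_j$, respectively. Let $h=\lfloor1/w\rfloor$, so that $1\le h\le\Lambda\le m/4$. Stop the walk at its first position $X\le m-2h$, and let $Z$ be the product of the multipliers. Then $X\ge m/4$, $|Z|\le1$ and $\chi_m=\mathbb E(Z\chi_X)$.

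Consider two events: the walk consists of $h$ handle steps, or it consists of $h-1$ handle steps and two steps of length 1, in any order. On both events $X=m-2h$, and the values of $Z$ are $e^{-2ih\theta}$ and $e^{-2i(h-1)\theta}$. Each event has probability at least $\gamma q$. For $h=1$ this follows from \eqref{eq:P}, since $w>1/2$. For $h\ge2$ we have $q\ge1/2$, and so $P_{k,*}\ge e^{-Aw}$. The two probabilities are then at least $e^{-A}$ and $\binom{h+1}2(\gamma w)^2e^{-A}$, and both are bounded below by a positive constant. Since $|1+e^{-2i\theta}|=2\cos\theta\le2-\gamma\theta^2$, the induction hypothesis yields
\begin{align}\label{eq:loss}
|\chi_m|\le\mathbb E\,\Psi_X-\gamma q\theta^2\,\Psi_{m-2h}\le\mathbb E\,\Psi_X-\gamma q\theta^2\,\Psi_m.
\end{align}

Let $N=m-2h-X$. The last step starts at one of $2h\le2/w$ positions, so \eqref{eq:P} gives $\Pr(N=j)\le Aj^{-3/2}e^{-\gamma q^2j}$ for $j\ge1$. By \eqref{eq:v},
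\[
v_m-v_X\le Aq^2w(2h+N)\le Aq^2(1+N).
\]
For small $\delta$ it follows that
\[
\frac{\mathbb E\,\Psi_X}{\Psi_m}\le1+A\delta\theta^2q^2\,\mathbb E\left((1+N)e^{A\delta q^2(1+N)}\right)\le1+A\delta q\theta^2.
\]
If $A\delta\le\gamma$, then \eqref{eq:loss} gives $|\chi_m|\le\Psi_m$. \qed

\noindent{\bf Proof of Theorem~1 } We may assume that $n$ is large. The choice \eqref{eq:saddle} says exactly that $q=q_m(y)$ and $\bar g=g$. Hence
\[
e^{\varphi_m(y)}=w^{-m}e^{-2g},\qquad 3q^2m-(1+q+4q^2)g=2(1+q+4q^2)\,v>0.
\]
Using also $w/y=2\sqrt{3q}/m$, we find that
\begin{align}\label{eq:hat}
\Omega_{n,g}=\frac6n\,(12\sqrt3)^n\,\hat c,\qquad\text{where}\quad\hat c=\frac{y^{2g}\,\Phi_m(y)}{\Gamma^*(y)\sqrt{2\pi v}}.
\end{align}
So $C_{n,g}/\Omega_{n,g}=(1+O(1/n))\,c_{m,g}/\hat c$. Let $g_0$ be a large constant. We consider three cases.

\medskip
\noindent{\em Case 1: $y\ge y_0$ and $g\ge g_0$.} Here $f\asymp\int_0^mw_k\,dk\ge\gamma\ln n$. By \eqref{eq:vorder}, both $G$ and $v$ are large. Cauchy's formula gives
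\[
c_{m,g}=\frac{y^{2g}}\pi\int_{-\pi/2}^{\pi/2}c_m(ye^{i\theta})\,e^{2ig\theta}\,d\theta.
\]
By Lemmas~\ref{lem:apriori} and~\ref{lem:circle}, the range $|\theta|\ge v^{-2/5}$ contributes $O(\hat c\,\sqrt v\,e^{-\gamma v^{1/5}})$.

By \eqref{eq:v} and \eqref{eq:complex}, the value of $v$ at $(m,ye^s)$ is $O(v)$ for complex $|s|\le\theta_0$. So \eqref{eq:der} and Cauchy's estimates give
\[
\varphi_m(ye^{i\theta})+2ig\theta=\varphi_m(y)-2v\theta^2+v_*\theta^3+O(v\theta^4),\qquad v_*=O(v).
\]
The logarithm of $\tilde a/(Y\Gamma^*(Y))$ has bounded first and second derivatives in $\theta$. By Theorem~\ref{thm:poly}, the integrand for $|\theta|\le v^{-2/5}$ is therefore
\[
\frac{\Phi_m(y)}{\Gamma^*(y)}\,e^{-2v\theta^2}\left(1+a_*\theta+v_*\theta^3+O\left(\theta^2+v\theta^4+v^2\theta^6+\frac1G\right)\right),
\]
where $a_*$ and $v_*$ do not depend on $\theta$. The odd terms integrate to zero. Using \eqref{eq:vorder}, we obtain
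\[
\frac{c_{m,g}}{\hat c}=1+O\left(\frac1v+\frac1G\right)=1+O\left(\frac1g+\frac1f\right).
\]

\noindent{\em Case 2: $y\le y_0$.} Write $\ell=\ln n$ and $L=L(q)$, so that $f=yL$. Since $y\ge1/L$, estimate \eqref{eq:highq} gives $L\sim\ell$. Hence $f=O(\ell)$, and Theorem~\ref{thm:log}(b) applies. Put $\eps=\ell/L-1$ and $\eps_1=(1+|\ln y|)/\ell$. By \eqref{eq:highq},
\[
\eps=O(\eps_1),\qquad f\eps^2=O(1/\ell),\qquad 4v=f-m(1-\tau)=f\,(1+O(1/\ell)).
\]
Moreover $y\ell=f(1+\eps)$, and so $K(f/\ell)=K(y)(1+O(\eps_1))$. Theorem~\ref{thm:log}(b) and \eqref{eq:high} now give
\[
\frac{c_{m,g}}{\hat c}=\frac{\sqrt{2\pi f}\,(y\ell)^fe^{-y\ell}}{f!}\,(1+O(\eps_1))
=\frac{\left((1+\eps)e^{-\eps}\right)^f}{\Gamma^*(f)}\,(1+O(\eps_1))=\frac{1+O(\eps_1)}{\Gamma^*(f)}.
\]
We have $\eps_1=O(\ln\ell/\ell)=o(1)$. We also have $\eps_1=O(1/f)$, because $y(1+|\ln y|)$ is bounded.

\medskip
\noindent{\em Case 3: $g$ is fixed.} Then $G$ is bounded and $y\to\infty$. By \eqref{eq:low}, $m^5/y^4\to240g$ and $v\to2g$, so that
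\[
\hat c\sim\frac{\sqrt5}{2\pi^{3/2}}\left(\frac e{240g}\right)^{g/2}m^{(5g-3)/2}.
\]
By Lemma~\ref{lem:fixed}(a), $c_{m,g}/\hat c\to\omega_g$.

\medskip
Part~(b) follows from Cases~1 and~2, and from Case~3 for the finitely many $g<g_0$. For part~(a), it suffices to consider sequences along which $g$ is constant or tends to infinity. The former are covered by Case~3, where $\Gamma^*(f)\to1$. For the latter, $\omega_g\to1$ by \eqref{eq:kappa}, and we apply Case~1, where $f\to\infty$, or Case~2. \qed

\noindent{\bf Proof of Corollary~1 } Keep $g$ fixed, let $m$ vary over the real interval $[n,n+2]$, and choose $y=y(m)$ so that $\bar g=g$. Then $q$ is a smooth function of $g/m$. It stays in a compact subinterval of $(0,1)$ and varies by $O(1/n)$. Let
\[
\Xi(m)=\varphi_m(y)+2g\ln y=\ln\left(w^{-m}(y/e)^{2g}\right).
\]
By \eqref{eq:der}, the middle expression is stationary in $y$, so $d\Xi/dm=t=-\ln w$. Hence $e^{\Xi(n+2)}=w^{-2}e^{\Xi(n)}(1+O(1/n))$. Since $g$, $f$, $v$ and $y$ all have order $n$, the result follows from Theorem~\ref{thm:main}(b). \qed

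\section{Conclusion}

We have determined the asymptotic number of rooted cubic maps, or equivalently of rooted triangulations, uniformly in the genus. The expression $\Omega_{n,g}$ is correct up to a relative error $O(1/g+1/f)$. The factors $\omega_g$ and $1/\Gamma^*(f)$ extend it to bounded genus and to a bounded number of faces. We have not computed further terms of the expansion. Rooted maps counted by edges and genus satisfy a similar quadratic recursion \cite{CarCha15}, and it would be natural to try the same method on it.

\end{document}
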